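\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{\Upsilon}}
\newcommand{\KL}{\mathbf{K}}
\newcommand{\oP}{\overline{P}}
\newcommand{\op}{\overline{p}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{A coupling proof of the risk bound for $\rho$-estimation\\ with dependent observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the marginal distribution of $n$ random variables that need be neither independent nor identically distributed. Lecestre bounded the Hellinger risk of an aggregate of $\rho$-estimators by the sum of an approximation term, a dimension term and a Kullback-Leibler dependence term. We give a short and self-contained proof of this bound, for the same estimator, under the same assumption and with smaller constants. It uses neither the deviation bound for $\rho$-estimators nor Talagrand's concentration inequality. Instead we turn the data into an independent sample by keeping each observation with probability at most $1/2$ and redrawing it otherwise, and we apply Jensen's inequality.
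\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be random variables whose distributions $P_1,\dots,P_n$ are believed to be close to one element of a model $\M$. We wish to estimate this element. The error is measured with the Hellinger distance $h$, defined by
\[ h^2(P,Q)=\frac12\int\left(\sqrt{dP/d\nu}-\sqrt{dQ/d\nu}\right)^2d\nu \]
for any measure $\nu$ dominating $P$ and $Q$.

For independent observations, the $\rho$-estimators of Baraud \textit{et al.}~\cite{BBS} and Baraud \& Birg\'e~\cite{BB} solve this problem in a robust way. Lecestre~\cite{Lecestre} removed the independence assumption. Theorem~1 of that paper bounds the risk of an aggregate of $\rho$-estimators whatever the joint distribution of the data, and it is the source of the rates obtained there for diffusions and hidden Markov models.

The proof in \cite{Lecestre} is the last of three layers. The first is Talagrand's concentration inequality for empirical processes~\cite{Talagrand}. The second is Theorem~1 of \cite{BB}, where this inequality and a peeling argument give an exponential deviation bound for independent data. The third is Lemma~1 of \cite{Lecestre}, which follows an idea of \cite{BBS}: the deviation bound is integrated into an exponential moment, and a change of measure gives a bound in expectation for dependent data. Lerasle~\cite[Chapter~8]{Lerasle} revisited the second layer, with a homogeneity lemma in place of peeling, but still with Talagrand's inequality. Khribch \& Alquier~\cite{KA} use PAC-Bayesian bounds instead, but they study a different procedure, with independent data and a complexity measured through a prior.

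We show that exponential bounds can be avoided altogether. The assumption of the theorem controls an expected supremum for independent data, and its conclusion only requires an expected supremum for the actual data. Lemma~\ref{lem:coupling} compares these two expectations directly, through an explicit coupling. The resulting proof quotes nothing beyond elementary measure theory, Jensen's inequality and the chain rule for the Kullback-Leibler divergence.

Several of our ingredients are borrowed. Coupling one coordinate at a time, paying with the chain rule and applying the result to conditioned measures is Marton's transportation method~\cite{Marton86,Marton96}; see also Dembo~\cite{Dembo}. Samson~\cite{Samson00,Samson07} used this method and its dual form to prove deviation inequalities for empirical processes. Up to constants, the statement of Lemma~\ref{lem:coupling} is a dual form of Talagrand's inequality, so that our contribution lies in its proof: we have not seen this particular coupling elsewhere. Paying for a data-dependent index with its entropy is familiar from Russo \& Zou~\cite{RZ}. Finally, the reduction to an empirical process over Hellinger balls and the comparison between versions of the densities follow \cite{BB}, and the aggregation step follows \cite{Lecestre}.

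Section~\ref{sec:main} describes the estimator and states two lemmas and the theorem. The lemmas are proven in Appendix~\ref{sec:aux} and the theorem in Appendix~\ref{sec:proofs}.

\textbf{Notation.} We write $[k]=\{1,\dots,k\}$, $x\wedge y=\min(x,y)$, $x\vee y=\max(x,y)$, $x_+=x\vee0$ and $Pf=\int f\,dP$. The supremum of the empty set is $0$. The Kullback-Leibler divergence $\KL(\bQ\|\bP)$ equals $\int\log(d\bQ/d\bP)\,d\bQ$ if $\bQ\ll\bP$ and $+\infty$ otherwise.

\section{Definition of the estimator and main result}
\label{sec:main}
The observations take their values in an arbitrary measurable space $(\mathscr X,\mathcal X)$, and $\M$ is a nonempty countable set of probability distributions on this space. All the definitions below are those of \cite{Lecestre}.

\subsection{Background on \texorpdfstring{$\rho$}{rho}-estimation}
A \emph{representation} of $\M$ consists of a $\sigma$-finite measure $\mu$ and of a density $q:\mathscr X\to[0,\infty)$ with respect to $\mu$ for each $Q\in\M$. The measure $\mu$ need not dominate the $P_i$. Let $\psi(x)=(x-1)/(x+1)$ and $\psi(+\infty)=1$. With the conventions $0/0=1$ and $a/0=+\infty$ for $a>0$, we set, for $\bx\in\mathscr X^m$,
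\[ \bT(\bx,q,q')=\sum_{i=1}^m\psi\left(\sqrt{\frac{q'(x_i)}{q(x_i)}}\right)=-\bT(\bx,q',q)
\quad\text{and}\quad \bU(\bx,q)=\sup_{Q'\in\M}\bT(\bx,q,q'). \]
The statistician fixes one representation. A \emph{$\rho$-estimator} based on $\bX=(X_1,\dots,X_m)$ is then a measurable element of the Hellinger closure of
\[ \mathscr E(\bX)=\left\{Q\in\M;\ \bU(\bX,q)<\inf_{Q'\in\M}\bU(\bX,q')+11.36\right\}. \]

The complexity of $\M$ is measured as follows. Given $\bP=P_1\otimes\dots\otimes P_m$ and $\oP\in\M$, we write
\begin{equation}
\label{eq:AH}
A=\sum_{i=1}^mh^2(P_i,\oP),\qquad H(Q)=A+\sum_{i=1}^mh^2(P_i,Q)
\end{equation}
and, for $t>0$,
\[ \mathbf w(t)=\inf\ \E_{\bP}\left[\sup_{Q\in\M,\ H(Q)<t}\big|\bT(\bX,\op,q)-\E_{\bP}\bT(\bX,\op,q)\big|\right], \]
where the infimum runs over all the representations of $\M$. The \emph{$\rho$-dimension} at $(\bP,\oP)$ is
\[ 1\vee\left[\frac{3}{2^{21/2}}\sup\left\{t>0;\ \mathbf w(t)>\frac{3t}{64}\right\}\right]. \]
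As in \cite{Lecestre}, $m\mapsto D_m(\M)\geq1$ denotes a non-decreasing function that bounds this quantity for all $\bP$ and $\oP$. Since $2^{21/2}/3<500$, we have
\begin{equation}
\label{eq:dim}
\mathbf w(t)\leq\frac{3t}{64}\quad\text{for all }t\geq500\,D_m(\M).
\end{equation}

We need two moment bounds. They are those of Proposition~3 in \cite{BB}, with $7/2$ and $2$ in place of $4$ and $3\sqrt2$. A direct proof is given in Section~\ref{sec:proof_moments}.
\begin{lemma}
\label{lem:moments}
Let $\oP,Q\in\M$ and let $f=\psi(\sqrt{q/\op})$, in any representation. Every probability distribution $R$ on $(\mathscr X,\mathcal X)$ satisfies
\[ Rf\leq\frac72h^2(R,\oP)-\frac38h^2(R,Q)\quad\text{and}\quad Rf^2\leq2h^2(R,\oP)+2h^2(R,Q). \]
\end{lemma}

\subsection{From dependent to independent data}
The following comparison is the core of the argument. Its proof is in Section~\ref{sec:proof_coupling}.
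\begin{lemma}
\label{lem:coupling}
Let $\bP=P_1\otimes\dots\otimes P_m$ and $v\geq0$. Let $\mathcal F$ be a countable set of measurable functions $f:\mathscr X\to[-1,1]$ with $\sum_{i=1}^mP_if^2\leq v$, and let
\[ S(\bx)=\sup_{f\in\mathcal F}\left|\sum_{i=1}^m\big(f(x_i)-P_if\big)\right|. \]
For every probability distribution $\bQ$ on $\mathscr X^m$ and every $\lambda\in(0,1/4]$,
\[ \E_{\bQ}[S]\leq2\,\E_{\bP}[S]+\lambda v+\lambda^{-1}\KL(\bQ\|\bP). \]
\end{lemma}
Let us explain where the factor $2$ comes from. Let $\bX\sim\bQ$ and let $r_i$ be the density of $X_i$ given the past, with respect to $P_i$. If $r_i\leq2$, we can keep $X_i$ with probability $1/2$ and otherwise redraw it from the density $2-r_i$. The result has distribution $P_i$ whatever the past. Given $\bX$, the new sample carries on average exactly half of each sum $\sum_if(X_i)$, and the redrawn points contribute integrals against $P_i$, which are controlled by $v$ and the divergence. The usual maximal coupling keeps $X_i$ with a probability that depends on its value. This brings in the empirical variances $\sum_if^2(X_i)$, which require a separate argument. Here such a dependence only occurs where $r_i>2$, and the divergence pays for that region directly.

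We now recall the procedure of \cite{Lecestre}. Let $s\in\{0,1,\dots,\lfloor(n-2)/2\rfloor\}$. For $b\in[s+1]$, let $I_b$ be the set of the $i\in[n]$ that are congruent to $b$ modulo $s+1$, and let $n(s,b)=|I_b|$, so that $n(s,b)\leq n(s,1)$. We denote by $\bP^*_{s,b}$ the distribution of $(X_i)_{i\in I_b}$ and by $\bP^{ind}_{s,b}$ the product of its marginals.
\begin{enumerate}
\item For each $b\in[s+1]$, compute a $\rho$-estimator $\hat P_{s,b}$ based on $(X_i)_{i\in I_b}$.
\item For a fixed $\iota\in(0,1273]$, choose a measurable $\hat P_s\in\M$ such that
\begin{equation}
\label{eq:aggregate}
\sum_{b=1}^{s+1}n(s,b)\,h^2(\hat P_{s,b},\hat P_s)\leq\inf_{Q\in\M}\sum_{b=1}^{s+1}n(s,b)\,h^2(\hat P_{s,b},Q)+\iota.
\end{equation}
\end{enumerate}

\subsection{Main result}
\begin{theorem}
\label{th:main}
Whatever the joint distribution of $X_1,\dots,X_n$, with marginals $P_1,\dots,P_n$, we have
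\begin{align*}
\E\left[\frac1n\sum_{i=1}^nh^2(P_i,\hat P_s)\right]
&\leq\frac{c_0}{n}\inf_{Q\in\M}\sum_{i=1}^nh^2(P_i,Q)+c_1\frac{s+1}{n}\left[17+D_{n(s,1)}(\M)\right]\\
&\quad+\frac{c_2}{n}\sum_{b=1}^{s+1}\KL\left(\bP^*_{s,b}\|\bP^{ind}_{s,b}\right),
\end{align*}
with $c_0=376$, $c_1=3000$ and $c_2=6144$.
\end{theorem}
We prove it in Section~\ref{sec:proof_main}. Theorem~1 of \cite{Lecestre} is the same inequality with $c_0=602$, $c_1=20056/4.7>4267$ and $c_2=30084$, and it therefore follows. We chose our constants to keep the computations short and did not optimize them.

\appendix

\section{Auxiliary results}
\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:moments}}
\label{sec:proof_moments}
We work in $L^2(\nu)$ with $\nu=\mu+R$. Let $u,\alpha,\beta$ be the square roots of the densities of $R,\oP,Q$ with respect to $\nu$. We set
\[ c=\frac{\alpha+\beta}{2},\qquad d=\frac{\beta-\alpha}{2},\qquad x=h(R,\oP),\qquad y=h(R,Q). \]
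We have $|f|\leq1$ and $f(\sqrt q+\sqrt{\op})=\sqrt q-\sqrt{\op}$ everywhere. Multiplying by $\sqrt{d\mu/d\nu}$ gives $fc=d$. Since $u,\alpha,\beta$ are unit vectors, $\langle c,d\rangle=0$ and $2\langle u,d\rangle=x^2-y^2$. The triangle inequality gives $\|u-c\|^2\leq(x+y)^2/2$. Writing $u^2=(u-c)^2+2uc-c^2$ and using $xy\leq2x^2+y^2/8$, we get
\[ Rf=\int f(u-c)^2d\nu+2\langle u,d\rangle-\langle c,d\rangle\leq\frac{(x+y)^2}{2}+x^2-y^2\leq\frac72x^2-\frac38y^2. \]
By the parallelogram identity,
\[ Rf^2=\|f(u-c)+d\|^2\leq2\|u-c\|^2+2\|d\|^2=\|u-\alpha\|^2+\|u-\beta\|^2=2x^2+2y^2. \]

\subsection{Proof of Lemma \ref{lem:coupling}}
\label{sec:proof_coupling}
We may assume that $\KL(\bQ\|\bP)<\infty$. Let $\bX\sim\bQ$ and let $r_i(\cdot)$ be the conditional density of $X_i$ given $X_1,\dots,X_{i-1}$, with respect to $P_i$. It is a ratio of two marginals of $d\bQ/d\bP$, so it exists on any measurable space. With $\phi(r)=r\log r-r+1$, the chain rule reads
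\begin{equation}
\label{eq:chain}
\KL(\bQ\|\bP)=\sum_{i=1}^m\E\left[P_i\phi(r_i)\right].
\end{equation}

\emph{The coupling.} Let $\theta_i=\frac12\wedge\frac{1}{r_i(X_i)}$. Let $R_i$ be the probability distribution with density $(2-r_i)_+/z_i$ with respect to $P_i$, where $z_i=P_i(2-r_i)_+\geq P_i(2-r_i)=1$. Given $\bX$, we draw independent variables
\[ Y_i\sim\theta_i\,\delta_{X_i}+(1-\theta_i)R_i,\qquad i\in[m]. \]
The distribution used for $Y_j$ only involves $X_1,\dots,X_j$. Given $(X_j,Y_j)_{j<i}$, the variable $X_i$ therefore still has density $r_i$, and the distribution of $Y_i$ is the sum of $(\frac{r_i}{2}\wedge1)\cdot P_i$ and of the multiple of $R_i$ that makes the total mass $1$. This distribution is $P_i$, because $(\frac{r_i}{2}\wedge1)+\frac12(2-r_i)_+=1$. Hence $\bY=(Y_1,\dots,Y_m)$ has distribution $\bP$.

\emph{The comparison.} For $f\in\mathcal F$ and $g_i=f-P_if$, the definition of $Y_i$ gives
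\begin{equation}
\label{eq:identity}
g_i(X_i)=2\,\E[g_i(Y_i)\,|\,\bX]+(1-2\theta_i)\big(f(X_i)-R_if\big)-R_ig_i.
\end{equation}
We have $|f(X_i)-R_if|\leq2$. Since $z_i\geq1$, $P_ig_i=0$ and $P_ig_i^2\leq P_if^2$, we also have
\[ |R_ig_i|\leq\big|P_i[(2-r_i)_+\,g_i]\big|=\big|P_i[(1-(r_i\wedge2))\,g_i]\big|\leq\lambda P_if^2+\frac{1}{4\lambda}P_i\big(1-(r_i\wedge2)\big)^2. \]
We sum (\ref{eq:identity}) over $i$, take absolute values and take the supremum over $f$. By Jensen's inequality and $4\lambda\leq1$,
\[ S(\bX)\leq2\,\E[S(\bY)\,|\,\bX]+\lambda v+\frac{1}{4\lambda}\sum_{i=1}^m\left[2(1-2\theta_i)+P_i\big(1-(r_i\wedge2)\big)^2\right]. \]
As $X_i$ has conditional density $r_i$, we have $\E[1-2\theta_i]=\E[P_i(r_i-2)_+]$. Therefore
\[ \E_{\bQ}[S]\leq2\,\E_{\bP}[S]+\lambda v+\frac{1}{4\lambda}\sum_{i=1}^m\E[P_i\chi(r_i)],
\quad\text{where}\quad\chi(r)=2(r-2)_++\big(1-(r\wedge2)\big)^2. \]
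The functions $\chi$ and $\phi$ are of class $\mathcal C^1$ on $(0,\infty)$ and vanish at $1$ together with their derivatives. For $r\neq2$ we have $\chi''(r)=2\cdot\mathbf 1_{r<2}\leq4/r=4\phi''(r)$. Thus $\chi\leq4\phi$, and (\ref{eq:chain}) ends the proof.

\section{Main results}
\label{sec:proofs}
We first treat a single subset of observations and then aggregate.
\begin{proposition}
\label{prop:block}
Let $\bX=(X_1,\dots,X_m)$ have distribution $\bP^*$ and marginals $P_1,\dots,P_m$, and let $\bP=P_1\otimes\dots\otimes P_m$. For every $\rho$-estimator $\hat P$ based on $\bX$ and every $\oP\in\M$,
\[ \E\left[\sum_{i=1}^mh^2(P_i,\hat P)\right]\leq62\sum_{i=1}^mh^2(P_i,\oP)+500\left[16+D_m(\M)\right]+46+1024\,\KL(\bP^*\|\bP). \]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:block}}
We use the notation (\ref{eq:AH}). We set $\tau=500[16+D_m(\M)]\geq8500$ and $K=\KL(\bP^*\|\bP)$, and we may assume that both are finite.

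\emph{Reduction to a supremum.} Let $W=\sup_{Q\in\M}\left[\bT(\bX,\op,q)+H(Q)/4\right]$. Every $Q\in\mathscr E(\bX)$ satisfies
\[ H(Q)/4-W\leq\bT(\bX,q,\op)\leq\bU(\bX,q)\leq\bU(\bX,\op)+11.36\leq W+11.36. \]
Since $H$ is continuous for the Hellinger distance, we get
\begin{equation}
\label{eq:basic}
H(\hat P)\leq8W+46.
\end{equation}

\emph{Localization.} Let $k$ be an integer with $k\tau>2m$, so that $H<k\tau$ on $\M$. By (\ref{eq:dim}), for each $j\in[k]$ there is a representation whose functions $f_{j,Q}=\psi(\sqrt{q/\op})$ satisfy
\begin{equation}
\label{eq:Sj}
\E_{\bP}[S_j]\leq\frac{3j\tau}{64}+1,\quad\text{where}\quad
S_j(\bx)=\sup_{Q\in\M,\ H(Q)<j\tau}\left|\sum_{i=1}^m\big(f_{j,Q}(x_i)-P_if_{j,Q}\big)\right|.
\end{equation}
These representations may differ from that of the statistician. In all of them, however, $q/\op$ is a density with respect to $\oP$ of the absolutely continuous part of $Q$. As $\M$ is countable, the versions of each ratio agree outside a single set $N$ with $\oP(N)=0$. Restricting the integral that defines $h^2$ to $N$ gives $P_i(N)\leq2h^2(P_i,\oP)$. Hence $\Delta=2\sum_{i=1}^m\mathbf 1_N(X_i)$ satisfies $\E[\Delta]\leq4A$.

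Given $Q\in\M$, let $j\in[k]$ be such that $(j-1)\tau\leq H(Q)<j\tau$. The first bound of Lemma~\ref{lem:moments} gives
\[ \bT(\bX,\op,q)\leq\Delta+\sum_{i=1}^mf_{j,Q}(X_i)\leq\Delta+S_j(\bX)+\frac{31}{8}A-\frac38H(Q). \]
Adding $H(Q)/4$ and taking the supremum over $Q$, we obtain
\begin{equation}
\label{eq:W}
W\leq\Delta+\frac{31}{8}A+\frac{\tau}{8}+\max_{j\in[k]}\left[S_j(\bX)-\frac{j\tau}{8}\right].
\end{equation}

\emph{Expectation of the maximum.} Let $J=J(\bX)$ be the first index at which this maximum is attained. For each $j$ with $\pi_j=\mathbb P(J=j)>0$, let $\bQ_j$ be the distribution of $\bX$ given $J=j$. We apply Lemma~\ref{lem:coupling} to $S_j$ and $\bQ_j$, with $\lambda=1/128$. The second bound of Lemma~\ref{lem:moments} allows us to take $v=2j\tau$. With (\ref{eq:Sj}), this gives
\begin{equation}
\label{eq:conditional}
\E[S_j(\bX)\,|\,J=j]\leq\frac{7j\tau}{64}+2+128\,\KL(\bQ_j\|\bP).
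\end{equation}
Since $d\bQ_j/d\bP^*=\pi_j^{-1}\mathbf 1_{J=j}$, Jensen's inequality yields
\[ \sum_j\pi_j\KL(\bQ_j\|\bP)=K+\sum_j\pi_j\log\frac{1}{\pi_j}\leq K+\E[J]+\log\sum_{j\geq1}e^{-j}\leq K+\E[J]. \]
We average (\ref{eq:conditional}) over $j$. As $2+128J\leq130J\leq J\tau/64$, we get
\[ \E\left[S_J(\bX)-\frac{J\tau}{8}\right]\leq128K. \]
Together with (\ref{eq:basic}), (\ref{eq:W}) and $\E[\Delta]\leq4A$, this shows that $\E[H(\hat P)]\leq63A+\tau+46+1024K$. Subtracting $A$ proves the proposition.

\subsection{Proof of Theorem \ref{th:main}}
\label{sec:proof_main}
Let $\oP\in\M$, $A=\sum_{i=1}^nh^2(P_i,\oP)$ and $L=\sum_{b=1}^{s+1}\sum_{i\in I_b}h^2(P_i,\hat P_{s,b})$. We use the triangle inequality with $(x+y)^2\leq2x^2+2y^2$, then (\ref{eq:aggregate}), then the triangle inequality again:
\begin{align*}
\sum_{i=1}^nh^2(P_i,\hat P_s)&\leq2L+2\sum_{b=1}^{s+1}n(s,b)\,h^2(\hat P_{s,b},\hat P_s)\\
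&\leq2L+2\sum_{b=1}^{s+1}n(s,b)\,h^2(\hat P_{s,b},\oP)+2\iota\ \leq\ 6L+4A+2\iota.
\end{align*}
We apply Proposition~\ref{prop:block} to each subset $I_b$. Since $D_{n(s,b)}(\M)\leq D_{n(s,1)}(\M)$, we obtain
\begin{align*}
\E\left[\sum_{i=1}^nh^2(P_i,\hat P_s)\right]&\leq376A+(s+1)\left(3000\left[16+D_{n(s,1)}(\M)\right]+276\right)+2\iota\\
&\quad+6144\sum_{b=1}^{s+1}\KL\left(\bP^*_{s,b}\|\bP^{ind}_{s,b}\right).
\end{align*}
Finally $276+2\iota\leq2822<3000$. Dividing by $n$ and taking the infimum over $\oP\in\M$ gives the theorem.

\end{document}
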